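\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\sD}{\mathsf{D}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\Hom}{\operatorname{\mathsf{Hom}}}
\newcommand{\sHom}{\operatorname{\underline{\mathsf{Hom}}}}
\newcommand{\stmod}{\operatorname{\underline{\mathsf{mod}}}}
\newcommand{\extn}[1]{\langle #1\rangle}

\title[Euler forms and simple-minded systems]{Euler forms, simple-minded systems and the Auslander--Reiten conjecture for local Hopf algebras}
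\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
To a finite orthogonal collection in the stable category of a self-injective algebra we attach a square integer matrix, and we show that it is unimodular when the collection is a simple-minded system. Its inverse yields a Jordan--H\"older theorem and an algorithm which decides whether a given collection is simple-minded. We use a positivity property of the associated Euler form to prove the Auslander--Reiten conjecture on stable equivalences for all local Hopf algebras.
\end{abstract}

\keywords{Simple-minded system, stable equivalence, Auslander--Reiten conjecture, Hopf algebra, endotrivial module}

\maketitle

\section*{Introduction}

A stable equivalence forgets the projective modules, so it has to be studied through the images of the simple modules. These form a simple-minded system in the sense of Koenig and Liu \cite{KL} and Dugas \cite{Dugas}. The Auslander--Reiten conjecture \cite{ARS} predicts that stably equivalent algebras have equally many non-projective simple modules. It holds in finite representation type \cite{MV1} and for special biserial algebras \cite{AZ}, and it reduces to self-injective algebras \cite{MV2}; see \cite{CX} for a recent account.

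With this conjecture as motivation, Coelho Sim\~oes and Pauksztello \cite{CSP} introduced a reduction which builds simple-minded systems inductively, in parallel with cluster-tilting theory. The parallel has a weak point. Whether a module is cluster-tilting is a matter of approximations by one object, which always exist. Whether an orthogonal collection $\sS$ is simple-minded is a matter of approximations by its extension closure, which need not exist. Coelho Sim\~oes and Pauksztello show that a Riedtmann configuration is simple-minded exactly when they do, and Zhang has conjectured that this is automatic for finite configurations over self-injective algebras; see \cite{CX,Zhang}. One can try to construct the approximations by repeatedly taking cones, but nothing tells one when to give up.

Our first result removes this difficulty. Let $A$ be a self-injective algebra with simple modules $L_1,\ldots,L_n$, projective covers $P_1,\ldots,P_n$ and Cartan matrix $C$. Write $p(X,Y)$ for the dimension of the space of maps $X\to Y$ which factor through a projective module. To an orthogonal collection $\sS=\{S_1,\ldots,S_m\}$ we attach the square matrix
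\[
M_\sS=\begin{pmatrix}
\bigl(p(S_j,S_i)\bigr)_{j,i} & \bigl(\dim\Hom_A(S_j,P_a)\bigr)_{j,a}\\[3pt]
\bigl([S_i:L_b]\bigr)_{b,i} & C
\end{pmatrix}.
\]

\begin{introtheorem}[Theorem~\ref{thm:unimodular} and Corollary~\ref{cor:cartan}]
If $\sS$ is a simple-minded system then $\det M_\sS=\pm1$. All $\sS$-composition series of an object have the same factors, and $M_\sS^{-1}$ computes their multiplicities. The upper left $m\times m$ block of $-M_\sS^{-1}$ is the Cartan matrix of any self-injective algebra, without simple blocks, whose simple modules are sent to $\sS$ by a triangle equivalence of stable categories.
\end{introtheorem}

No assumption is made on $C$, which may be singular. Theorem~A predicts the length of a filtration before the filtration is known to exist, and this gives our second result.

\begin{introtheorem}[Proposition~\ref{prop:riedtmann} and Theorem~\ref{thm:decide}]
There is an algorithm which decides whether a finite set of modules over a self-injective algebra is a simple-minded system. Moreover, a finite Riedtmann configuration $\sS$ is simple-minded if and only if $M_\sS$ is non-singular and the length function defined by $M_\sS^{-1}$ is bounded below.
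\end{introtheorem}

When $C$ is non-singular, the length function is expressed through a rational-valued Euler form on the stable category. Over a local Hopf algebra this form is non-negative, which leads to our main application.

\begin{introtheorem}[Theorem~\ref{thm:hopf} and Corollary~\ref{cor:AR}]
Let $H\neq\kk$ be a finite-dimensional Hopf algebra which is local as an algebra.
\begin{enumerate}
\item An $H$-module $T$ has stable endomorphism algebra $\kk$ if and only if $\{T\}$ is a simple-minded system, if and only if $T$ is endotrivial. Every Riedtmann configuration, and so every simple-minded system, has this form.
\item Every finite-dimensional algebra stably equivalent to $H$ has exactly one non-projective simple module.
\item Every indecomposable self-injective algebra which is stably equivalent to $H$ of Morita type is Morita equivalent to $H$.
\end{enumerate}
\end{introtheorem}

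Thus the Auslander--Reiten conjecture, Zhang's conjecture and the simple-image problem of \cite{CKL} have positive answers for local Hopf algebras. The class contains the group algebras of all finite unipotent group schemes, the finite Hopf subalgebras of the mod $2$ Steenrod algebra, and the duals of all finite-dimensional connected Hopf algebras. We do not assume cocommutativity, a grading, or finite generation of cohomology.

The closest earlier results concern finite $p$-groups: Linckelmann \cite{Linckelmann} studied their stable equivalences of Morita type, and Carlson \cite{Carlson} characterised their endotrivial modules by the stable endomorphism algebra. Theorem~C extends this work. The numbers $p(X,Y)$ appear, for group algebras, as one of the inner products of Benson and Parker \cite{BP}. The problem of recovering an algebra from a simple-minded system was raised by Rickard and Rouquier \cite{RR}, and Fushimi \cite{Fushimi} has obtained a dg realisation theorem for $w$-simple-minded systems with $w\geq2$. Theorem~A is a numerical counterpart of these, and it uses neither.

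We do not settle the Auslander--Reiten conjecture or Zhang's conjecture in general. Example~\ref{ex:negative} shows that the positivity behind Theorem~C fails for some local symmetric algebras.

The paper is arranged as follows. Section~\ref{sec:background} fixes notation and recalls Dugas' lemma on filtrations. Theorems~A and~B are proved in Sections~\ref{sec:matrix} and~\ref{sec:recognition}. Section~\ref{sec:euler} introduces the Euler form, and Section~\ref{sec:hopf} applies it to Hopf algebras. Two examples are worked out in Section~\ref{sec:examples}.

\section{Background}\label{sec:background}

The field $\kk$ is algebraically closed. Algebras and modules are finite-dimensional over $\kk$, and equivalences are $\kk$-linear.

\subsection{Stable categories}
Let $A$ be a self-injective algebra, with $L_a$ and $P_a$ as in the introduction. For a module $X$, let $[X]\in\bZ^n$ be the column of its composition multiplicities, so that $C=([P_1],\ldots,[P_n])$. Let $\mathcal P(X,Y)\subseteq\Hom_A(X,Y)$ consist of the maps which factor through a projective module, and put
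\[
p(X,Y)=\dim\mathcal P(X,Y),\qquad \sHom(X,Y)=\Hom_A(X,Y)/\mathcal P(X,Y).
\]
The stable category $\sD=\stmod A$ is triangulated, and its shift $\Sigma$ is the cosyzygy functor \cite{Happel}. If $X\to I$ is an injective hull, then the cone of $f\colon X\to Y$ is the cokernel of the induced monomorphism $X\to Y\oplus I$. Two modules are isomorphic in $\sD$ exactly when they become isomorphic after adding projective summands.

\subsection{Orthogonal collections}
A set $\sS$ of objects of $\sD$ is an \emph{orthogonal collection} if $\dim\sHom(S,T)=\delta_{ST}$ for all $S,T\in\sS$. We represent its members by modules without projective summands. For classes $\mathsf X$ and $\mathsf Y$, let $\mathsf X*\mathsf Y$ be the class of middle terms of triangles with first term in $\mathsf X$ and third term in $\mathsf Y$. Put
\[
(\sS)_0=\{0\},\qquad (\sS)_r=(\sS)_{r-1}*(\sS\cup\{0\}).
\]
Since $*$ is associative, the extension closure $\extn{\sS}$ is the union of the $(\sS)_r$. The \emph{$\sS$-length} of $X\in\extn{\sS}$ is the least $r$ with $X\in(\sS)_r$. An \emph{$\sS$-composition series} of $X$ is a filtration $X\in T_1*\cdots*T_r$ with $T_i\in\sS$ and $r$ minimal; compare \cite[\S2]{CSP}.

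An orthogonal collection $\sS$ is a \emph{simple-minded system} if $\extn{\sS}=\sD$, or equivalently if $\extn{\sS}$ contains every $L_a$. It is a \emph{Riedtmann configuration} if $\sHom(\sS,X)=0$ implies $X=0$ in $\sD$. This is the left-handed notion of \cite{CSP}, called a weakly simple-minded system in \cite{KL,Zhang}.

A simple-minded system is a Riedtmann configuration, because $\sHom(\sS,X)=0$ implies $\sHom(\extn{\sS},X)=0$. It is also finite. Indeed, the $L_a$ lie in the extension closure of a finite subset, which is then a Riedtmann configuration and so cannot be enlarged.

\begin{definition}
Let $\sS$ be an orthogonal collection and $S\in\sS$. A \emph{step of type $S$} from $X$ to $X'$ is a triangle
\[
S\xrightarrow{\ f\ }X\longrightarrow X'\longrightarrow\Sigma S
\]
in which $f\neq0$ in $\sD$. A \emph{descent} from $X$ is a sequence $X=X_0,X_1,X_2,\ldots$ of successive steps. It is \emph{complete} if it is finite and ends at $0$.
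\end{definition}

Part (2) of the next lemma is the dual of \cite[Lemma 2.6]{Dugas}. We include the short proof.

\begin{lemma}\label{lem:descent}
Let $\sS$ be an orthogonal collection.
\begin{enumerate}
\item A descent $X_0,\ldots,X_r$ gives a triangle $W\to X_0\to X_r\to\Sigma W$ with $W\in(\sS)_r$.
\item If $X\in(\sS)_r$ and there is a step from $X$ to $X'$, then $r\geq1$ and $X'\in(\sS)_{r-1}$.
\item Every descent from an object of $\extn{\sS}$ is finite and extends to a complete descent.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (1) follows from the Octahedral Axiom by induction on $r$.

For (2), let $f\colon S\to X$ be the non-zero map defining the step. Then $X\neq0$, so $r\geq1$. Choose a triangle $Y\to X\xrightarrow{g}T\to\Sigma Y$ with $Y\in(\sS)_{r-1}$ and $T\in\sS\cup\{0\}$. If $gf\neq0$, then $gf$ is invertible by orthogonality, and $X'\cong Y$. If $gf=0$, then $f$ factors through a non-zero map $S\to Y$. By induction on $r$, the cone $Y'$ of this map lies in $(\sS)_{r-2}$. The Octahedral Axiom gives $X'\in Y'*T\subseteq(\sS)_{r-1}$.

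For (3), finiteness follows from (2). If $X\in\extn{\sS}$ admits no step then $\sHom(\extn{\sS},X)=0$, whence $X=0$.
\end{proof}

\section{The matrix of an orthogonal collection}\label{sec:matrix}

Fix a finite orthogonal collection $\sS=\{S_1,\ldots,S_m\}$ in $\sD$. For a module $X$ put
\[
v(X)=\bigl(p(S_j,X)\bigr)_j\in\bZ^m,
\qquad
\sigma(X)=\begin{pmatrix}v(X)\\ [X]\end{pmatrix}\in\bZ^{m+n}.
\]
The function $\sigma$ is additive on direct sums, and the columns of $M_\sS$ are
\[
\sigma(S_1),\ldots,\sigma(S_m),\sigma(P_1),\ldots,\sigma(P_n).
\]
Let $\Pi\subseteq\bZ^{m+n}$ be the subgroup generated by the $\sigma(P_a)$. The class of $\sigma(X)$ modulo $\Pi$ depends only on the isomorphism class of $X$ in $\sD$. We write $e_i$ for standard basis vectors.

The following lemma measures the failure of $\sigma$ to be additive on exact sequences.

\begin{lemma}\label{lem:defect}
Let $0\to X\xrightarrow{f}Y\xrightarrow{g}Z\to0$ be an exact sequence of modules. For every module $U$,
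\[
p(U,Y)-p(U,X)-p(U,Z)=\dim\ker\bigl(\sHom(U,X)\to\sHom(U,Y)\bigr).
\]
\end{lemma}

\begin{proof}
Maps from projective modules to $Z$ lift along $g$, so $g$ induces a surjection $\mathcal P(U,Y)\to\mathcal P(U,Z)$. Composition with $f$ identifies its kernel with
\[
\{h\in\Hom_A(U,X)\mid fh\in\mathcal P(U,Y)\}.
\]
This space contains $\mathcal P(U,X)$, and the quotient is the kernel in the statement.
\end{proof}

\begin{lemma}\label{lem:additive}
The following congruences hold modulo $\Pi$.
\begin{enumerate}
\item If there is a step of type $S_i$ from $X$ to $X'$, then $\sigma(X)\equiv\sigma(S_i)+\sigma(X')$.
\item For each $i$ we have $\sigma(S_i)+\sigma(\Sigma S_i)\equiv-\binom{e_i}{0}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S_i\to I$ be an injective hull. For (1), let $f\colon S_i\to X$ define the step, and consider the exact sequence
\[
0\to S_i\to X\oplus I\to Z\to0,
\]
where $Z\cong X'$ in $\sD$. The space $\sHom(S_j,S_i)$ is zero for $j\neq i$ and is spanned by the identity for $j=i$. Since $f\neq0$, the map $\sHom(S_j,f)$ is injective for all $j$. Lemma~\ref{lem:defect} now gives $\sigma(X)+\sigma(I)=\sigma(S_i)+\sigma(Z)$.

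For (2), apply Lemma~\ref{lem:defect} to $0\to S_i\to I\to\Sigma S_i\to0$ with $U=S_j$. The kernel is all of $\sHom(S_j,S_i)$, so $\sigma(I)-\sigma(S_i)-\sigma(\Sigma S_i)=\binom{e_i}{0}$.
\end{proof}

\begin{definition}
Suppose that $\det M_\sS\neq0$. For a module $X$, let $\ell(X)\in\bQ^m$ consist of the first $m$ coordinates of $M_\sS^{-1}\sigma(X)$. Let $|\ell(X)|$ denote their sum, which may be negative. We call $|\ell|$ the \emph{length function} of $\sS$.
\end{definition}

The vector $\ell(X)$ is zero for projective $X$ and is additive on direct sums, so it depends only on the isomorphism class of $X$ in $\sD$. We have $\ell(S_i)=e_i$. By Lemma~\ref{lem:additive}(1),
\begin{equation}\label{eq:drop}
\ell(X')=\ell(X)-e_i\quad\text{for every step of type $S_i$ from $X$ to $X'$.}
\end{equation}

\begin{theorem}\label{thm:unimodular}
Suppose that $\sS$ is a simple-minded system.
\begin{enumerate}
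\item We have $\det M_\sS=\pm1$.
\item Every complete descent from $X$ has exactly $\ell_i(X)$ steps of type $S_i$, and every $\sS$-composition series of $X$ has exactly $\ell_i(X)$ factors equal to $S_i$.
\item Let $C_\sS$ be the $m\times m$ matrix with columns $e_i+\ell(\Sigma S_i)$, and let $R$ be the $m\times n$ matrix with columns $\ell(L_a)$. Then the first $m$ rows of $M_\sS^{-1}$ are $\begin{pmatrix}-C_\sS&R\end{pmatrix}$. In other words,
\[
\ell(X)=R\,[X]-C_\sS\,v(X).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\Lambda\subseteq\bZ^{m+n}$ be the subgroup generated by the columns of $M_\sS$. By Lemma~\ref{lem:descent}(3), every module $X$ has a complete descent. Hence $\sigma(X)\in\Lambda$ by Lemma~\ref{lem:additive}(1). Lemma~\ref{lem:additive}(2) then shows that $\binom{e_i}{0}\in\Lambda$ for all $i$.

Next we claim that $v(L_a)=0$. A non-zero map in $\mathcal P(S_j,L_a)$ would lift to a map $S_j\to P_a$ whose image is not in the radical. This map would be a split epimorphism, whereas $S_j$ has no projective summand. Thus $\binom{0}{e_a}=\sigma(L_a)\in\Lambda$ for all $a$. It follows that $\Lambda=\bZ^{m+n}$. Since $M_\sS$ is square, this proves (1).

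The first assertion of (2) follows from \eqref{eq:drop}. In particular, $\ell(X)$ has non-negative entries. A complete descent from $X$ has at least as many steps as the $\sS$-length of $X$ by Lemma~\ref{lem:descent}(1), and at most as many by Lemma~\ref{lem:descent}(2). So the $\sS$-length of $X$ is $|\ell(X)|$.

Now let $X\in T_1*\cdots*T_r$ be a composition series with $r\geq1$. It gives a triangle $T_1\xrightarrow{f}X\to X'\to\Sigma T_1$ with $X'\in T_2*\cdots*T_r$. If $f=0$, then $X'\cong X\oplus\Sigma T_1$ has length at least $|\ell(X)|=r$, which is impossible. So this triangle is a step. By \eqref{eq:drop}, the object $X'$ has length $r-1$, and the second assertion of (2) follows by induction.

For (3), apply the first $m$ rows of $M_\sS^{-1}$ to the congruence of Lemma~\ref{lem:additive}(2) and to the equation $\sigma(L_a)=\binom{0}{e_a}$.
\end{proof}

Put $N=m+n$, let $d$ be the largest dimension of any $S_i$ or $P_a$, and set $\beta=(Nd^2)^{N-1}$. The entries of $M_\sS$ lie between $0$ and $d^2$. When $\det M_\sS=\pm1$, the entries of $M_\sS^{-1}$ are minors of size $N-1$ up to sign, so their absolute values are at most $\beta$.

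\begin{corollary}\label{cor:cartan}
Let $B$ be a self-injective algebra without simple blocks, with simple modules $L'_1,\ldots,L'_m$ and injective hulls $I'_1,\ldots,I'_m$. Let $F\colon\stmod B\to\sD$ be a triangle equivalence, and put $S_i=FL'_i$. Then
\[
(C_\sS)_{ji}=[I'_i:L'_j].
\]
In particular, the basic algebra of $B$ has dimension at most $m^2\beta$.
\end{corollary}

\begin{proof}
The $L'_i$ form a simple-minded system in $\stmod B$, so $\sS$ is one in $\sD$. Let $Y$ be a $B$-module without projective summands, and let $L'_j\to Y$ be a monomorphism. This map is stably non-zero, since otherwise it would extend to a split monomorphism $I'_j\to Y$. The quotient $Y/L'_j$ again has no projective summands. Hence $F$ takes a composition series of $Y$ to a complete descent from $FY$, and $\ell_j(FY)=[Y:L'_j]$. Now take $Y=I'_i/L'_i$. The dimension of the basic algebra of $B$ is the sum of the entries of $C_\sS$.
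\end{proof}

\section{Recognising simple-minded systems}\label{sec:recognition}

We first replace the finiteness hypothesis in the characterisation of \cite[\S2]{CSP} by an inequality.

\begin{proposition}\label{prop:riedtmann}
Let $\sS$ be a finite orthogonal collection.
\begin{enumerate}
\item If $\det M_\sS\neq0$ and $|\ell|$ is bounded below on $\sD$, then $\extn{\sS}$ is contravariantly finite in $\sD$.
\item The collection $\sS$ is a simple-minded system if and only if it is a Riedtmann configuration, $\det M_\sS\neq0$, and $|\ell|$ is bounded below on $\sD$.
\end{enumerate}
\end{proposition}

\begin{proof}
Under the hypotheses of (1), every descent is finite by \eqref{eq:drop}. Given $X$, take a descent from $X$ which cannot be continued, and let $U$ be its last term. Then $\sHom(\extn{\sS},U)=0$. By Lemma~\ref{lem:descent}(1) there is a triangle $W\to X\to U\to\Sigma W$ with $W\in\extn{\sS}$, and $W\to X$ is a right $\extn{\sS}$-approximation. This proves (1).

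If $\sS$ is also a Riedtmann configuration, then $U=0$ and $X\in\extn{\sS}$. This gives one implication of (2). The other is contained in Theorem~\ref{thm:unimodular}.
\end{proof}

For the next statement, we assume that $A$ is given by a quiver with relations and that modules are given by matrices. All coefficients lie in a subfield of $\kk$ in which the field operations and equality are computable.

\begin{theorem}\label{thm:decide}
A finite set $\sS=\{S_1,\ldots,S_m\}$ of modules without projective summands is a simple-minded system if and only if it passes the following tests.
\begin{enumerate}
\item We have $\dim\sHom(S_i,S_j)=\delta_{ij}$ for all $i,j$.
\item We have $\det M_\sS=\pm1$, and the integers $r_a=|\ell(L_a)|$ are non-negative.
\item For each $a$, start from $L_a$ and take $r_a$ steps, making arbitrary choices. All these steps are possible, and the last module obtained is projective.
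\end{enumerate}
The outcome does not depend on the choices, and at most $mn\beta$ steps are taken in all. In particular, it is decidable whether $\sS$ is a simple-minded system.
\end{theorem}

\begin{proof}
If the tests are passed for some choices, then each $L_a$ lies in $\extn{\sS}$ by Lemma~\ref{lem:descent}(1). So $\sS$ is a simple-minded system. Conversely, suppose that $\sS$ is a simple-minded system. Then (1) holds by definition and (2) holds by Theorem~\ref{thm:unimodular}. Every descent from $L_a$ extends to a complete one, and this has exactly $r_a$ steps. So (3) holds for all choices.

Once $\det M_\sS=\pm1$, the number $r_a$ is a sum of $m$ entries of $M_\sS^{-1}$, because $\sigma(L_a)=\binom{0}{e_a}$. Hence $r_a\leq m\beta$.

Finally, computing $\Hom_A(X,Y)$, $\mathcal P(X,Y)$, injective hulls and cokernels is linear algebra, and these constructions commute with extension of scalars. A module $X$ is projective exactly when $\sHom(X,X)=0$. So all the tests can be carried out over the given subfield.
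\end{proof}

\section{The Euler form}\label{sec:euler}

In this section we assume that $\det C\neq0$. For a module $X$, let $h(X)$ be the row vector $(\dim\Hom_A(X,P_a))_a$.

\begin{definition}
The \emph{Euler form} of $\sD$ is
\[
\chi(X,Y)=h(X)\,C^{-1}\,[Y]-p(X,Y)\in\bQ.
\]
\end{definition}

If $A$ is local, then $C=(\dim A)$ and $\dim\Hom_A(X,A)=\dim X$, so that
\begin{equation}\label{eq:local}
\chi(X,Y)=\frac{\dim X\cdot\dim Y}{\dim A}-p(X,Y).
\end{equation}

\begin{lemma}\label{lem:euler}
The Euler form has the following properties.
\begin{enumerate}
\item The value $\chi(X,Y)$ depends only on the isomorphism classes of $X$ and $Y$ in $\sD$.
\item We have $\chi(X,Y)+\chi(X,\Sigma Y)=\dim\sHom(X,Y)$.
\item Let $\sS=\{S_1,\ldots,S_m\}$ be an orthogonal collection. If there is a step of type $S_i$ from $X$ to $X'$, then $\chi(S_j,X')=\chi(S_j,X)-\chi(S_j,S_i)$ for all $j$.
\end{enumerate}
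\end{lemma}

\begin{proof}
The form is additive on direct sums in each variable. Since $[P_a]$ is the $a$th column of $C$, we have $\chi(X,P_a)=0$. Since $h(P_a)$ is the $a$th row of $C$, we have $\chi(P_a,Y)=0$. This gives (1).

For (2), let $Y\to I$ be an injective hull. As $\chi(X,I)=0$, the left-hand side equals $p(X,I)-p(X,Y)-p(X,\Sigma Y)$, and Lemma~\ref{lem:defect} applies.

For (3), observe that $\chi(S_j,X)$ is a linear function of $\sigma(X)$ which vanishes on $\Pi$, and use Lemma~\ref{lem:additive}(1).
\end{proof}

\begin{proposition}\label{prop:inverse}
If $\sS$ is a simple-minded system, then the matrix $E=(\chi(S_j,S_i))_{j,i}$ is inverse to $C_\sS$.
\end{proposition}

\begin{proof}
Applying Lemma~\ref{lem:euler}(3) along a complete descent from $\Sigma S_i$ gives
\[
\chi(S_j,\Sigma S_i)=\sum_t\chi(S_j,S_t)\,\ell_t(\Sigma S_i).
\]
Hence $(EC_\sS)_{ji}=\chi(S_j,S_i)+\chi(S_j,\Sigma S_i)$, which is $\delta_{ji}$ by Lemma~\ref{lem:euler}(2).
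\end{proof}

This already restricts any counterexample to the Auslander--Reiten conjecture in which one algebra is local.

\begin{corollary}\label{cor:positive}
Let $A\neq\kk$ be local, and let $\sS$ be a simple-minded system such that $\chi(S,T)\geq0$ for all $S,T\in\sS$. Then $\sS$ has one element.
\end{corollary}

\begin{proof}
Both $E$ and $C_\sS$ have non-negative entries, and the diagonal entries of $C_\sS$ are positive. So $EC_\sS=1$ forces $E$, and then $C_\sS$, to be diagonal. By Theorem~\ref{thm:unimodular}(2), no step of type $S_j$ starts at $\Sigma S_i$ when $j\neq i$. Thus $\sHom(\extn{S_j},\Sigma S_i)=0$ for $j\neq i$.

By induction on length, every object of $\sD$ is now a direct sum of objects of the categories $\extn{S_i}$. The simple module is indecomposable in $\sD$, so it lies in a single $\extn{S_i}$. Then $\{S_i\}$ is a simple-minded system and hence equals $\sS$.
\end{proof}

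\section{Local Hopf algebras}\label{sec:hopf}

Let $H\neq\kk$ be a Hopf algebra which is local as an algebra, and let $\sD=\stmod H$. The only simple module is the trivial module $\kk$, and projective modules are free.

We use the following standard facts; see \cite{EGNO,LS}. The algebra $H$ is Frobenius and its antipode is bijective. The tensor product of a projective module with any module, on either side, is projective. Write $X^*$ and ${}^*X$ for the duals of $X$ defined by the antipode and by its inverse. Then $X$ is projective if and only if $X^*$ is, $(X\otimes Y)^*\cong Y^*\otimes X^*$, and $X^*$ is a direct summand of $X^*\otimes X\otimes X^*$. Finally, there is an adjunction
\[
\Hom_H(V\otimes X,Y)\cong\Hom_H(V,Y\otimes X^*).
\]

Reversing the coproduct gives a Hopf algebra $H^{\mathrm{cop}}$ with the same underlying algebra. For it, the role of $Y\otimes X^*$ is played by ${}^*X\otimes Y$. The stable category and the Euler form are the same for both coproducts, and we shall use this repeatedly.

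Every module $V$ decomposes as $V^\circ\oplus H^f$, where $V^\circ$ has no free summand. We call $T$ \emph{endotrivial} if $(T\otimes T^*)^\circ\cong\kk$.

\begin{lemma}\label{lem:core}
For all $H$-modules $X$ and $Y$,
\[
\chi(X,Y)=\frac{\dim(Y\otimes X^*)^\circ}{\dim H}=\frac{\dim({}^*X\otimes Y)^\circ}{\dim H}\geq0.
\]
Moreover, the following conditions are equivalent:
\begin{enumerate}
\item $\chi(X,Y)=0$;
\item $Y\otimes X^*$ is projective;
\item ${}^*X\otimes Y$ is projective;
\item $\sHom(X,Y)=0$;
\item $\sHom(X,\Sigma^iY)=0$ for all $i\in\bZ$.
\end{enumerate}
\end{lemma}

\begin{proof}
The functors $-\otimes X$ and $-\otimes X^*$ preserve projective modules. So the adjunction identifies $\mathcal P(X,Y)$ with $\mathcal P(\kk,V)$, and $\sHom(X,Y)$ with $\sHom(\kk,V)$, where $V=Y\otimes X^*$. Write $V=V^\circ\oplus H^f$.

A non-zero map in $\mathcal P(\kk,V^\circ)$ would extend along the inclusion of the socle $\kk\to H$ to a split monomorphism $H\to V^\circ$. Hence $\mathcal P(\kk,V^\circ)=0$. It follows that
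\[
p(X,Y)=f\qquad\text{and}\qquad\sHom(X,Y)\cong\operatorname{soc}V^\circ.
\]
The first formula for $\chi$ now follows from \eqref{eq:local}, and the second follows by passing to $H^{\mathrm{cop}}$. Since a non-zero module has non-zero socle, (1)--(4) are equivalent. Finally, $\Sigma^iY\otimes X^*\cong\Sigma^iV$ in $\sD$, so (2) implies (5), and (5) clearly implies (4).
\end{proof}

\begin{theorem}\label{thm:hopf}
For an $H$-module $T$ without projective summands, the following conditions are equivalent:
\begin{enumerate}
\item $\sHom(T,T)\cong\kk$;
\item $\{T\}$ is a simple-minded system;
\item $T$ is endotrivial.
\end{enumerate}
In this case $T\otimes T^*\cong\kk\cong T^*\otimes T$ in $\sD$. Every non-empty orthogonal collection in $\sD$ consists of one such module.
\end{theorem}

\begin{proof}
The implication $(3)\Rightarrow(1)$ follows from $\sHom(T,T)\cong\operatorname{soc}(T\otimes T^*)^\circ$. We prove $(1)\Rightarrow(2)$ in three steps, and then $(2)\Rightarrow(3)$. Assume (1) and put
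\[
\sU=\{X\in\sD\mid\sHom(T,X)=0\}.
\]

\medskip\noindent\textbf{Step 1.} \emph{There is a triangle $W\to\kk\to U\to\Sigma W$ with $W\in\extn{T}$ and $U\in\sU$.}

\medskip\noindent
By Lemma~\ref{lem:core} we have $\chi(T,T)>0$. By Lemma~\ref{lem:euler}(3), each step of type $T$ lowers $\chi(T,-)$ by this amount. Since $\chi(T,-)$ is non-negative, every descent is finite. Take a descent from $\kk$ which cannot be continued, and apply Lemma~\ref{lem:descent}(1).

\medskip\noindent\textbf{Step 2.} \emph{If $X\in\sU$ then $X^*\in\sU$.}

\medskip\noindent
By Lemma~\ref{lem:core}, a module $X$ lies in $\sU$ if and only if $X\otimes T^*$ is projective, and also if and only if ${}^*T\otimes X$ is projective. The first description shows that $\sU$ is closed under tensoring on the left with arbitrary modules. The second shows the same on the right. So $X^*\otimes X\otimes X^*$ lies in $\sU$, and hence so does its summand $X^*$.

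\medskip\noindent\textbf{Step 3.} \emph{We have $U=0$.}

\medskip\noindent
By Step 2 we have $U^{**}\in\sU$. As $W\in\extn{T}$, this gives $\sHom(W,U^{**})=0$. By Lemma~\ref{lem:core}, the module
\[
U^{**}\otimes W^*\cong(W\otimes U^*)^*
\]
is projective. Hence $W\otimes U^*$ is projective, and a second application of Lemma~\ref{lem:core} gives $\sHom(U,\Sigma W)=0$. The triangle of Step 1 therefore splits, so that $\kk\cong W\oplus U$ in $\sD$. Now $\kk$ is indecomposable in $\sD$, and $\kk\notin\sU$ because $T^*$ is not projective. Thus $U=0$.

\medskip
It follows that $\kk\in\extn{T}$, which proves (2).

Now assume (2). The matrix of $\{T\}$ is
\[
M_{\{T\}}=\begin{pmatrix}p(T,T)&\dim T\\ \dim T&\dim H\end{pmatrix}.
\]
By \eqref{eq:local} and Lemma~\ref{lem:core},
\[
-\det M_{\{T\}}=\dim(T\otimes T^*)^\circ=\dim({}^*T\otimes T)^\circ.
\]
By Theorem~\ref{thm:unimodular}(1) this number is $1$. Hence $T\otimes T^*\cong\kk\cong{}^*T\otimes T$ in $\sD$, which proves (3). Moreover, ${}^*T\cong{}^*T\otimes T\otimes T^*\cong T^*$ in $\sD$, so $T^*\otimes T\cong\kk$ as well.

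Finally, each member of an orthogonal collection satisfies (1). It is therefore a Riedtmann configuration on its own, and the collection can have no other member.
\end{proof}

\begin{corollary}\label{cor:AR}
Let $B$ be an algebra with an equivalence of categories $F\colon\stmod B\to\stmod H$.
\begin{enumerate}
\item The algebra $B$ has exactly one non-projective simple module up to isomorphism.
\item If $B$ is indecomposable and self-injective, and $F$ is of Morita type, then $B$ is Morita equivalent to $H$.
\end{enumerate}
\end{corollary}

\begin{proof}
Since $\stmod B\neq0$, the algebra $B$ has a non-projective simple module. The identity of such a module does not factor through a projective module. By Schur's lemma, the images under $F$ of the non-projective simple $B$-modules therefore form an orthogonal collection. So (1) follows from Theorem~\ref{thm:hopf}.

For (2), let $T$ be the image of the unique simple $B$-module. For any $H$-module $V$, the functor $-\otimes V$ is given by the bimodule $H\otimes V$, with diagonal left action and with right action on the first factor. This bimodule is projective on each side, and it is a free bimodule when $V$ is free. By Theorem~\ref{thm:hopf}, both $T\otimes T^*$ and $T^*\otimes T$ are sums of $\kk$ and a free module. Hence $-\otimes T^*$ is a stable self-equivalence of Morita type of $H$, and it sends $T$ to $\kk$.

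Its composite with $F$ is a stable equivalence of Morita type which sends the simple $B$-module to the simple $H$-module. By \cite[Theorem 2.1]{Linckelmann}, a stable equivalence of Morita type between indecomposable non-simple self-injective algebras which sends simple modules to simple modules is induced by a Morita equivalence.
\end{proof}

Condition (1) of Theorem~\ref{thm:hopf} does not involve the coproduct. So the class of endotrivial modules is the same for all Hopf structures on a given local algebra.

\section{Examples}\label{sec:examples}

The first example shows how Theorem~\ref{thm:unimodular} computes lengths. The second shows where the argument of Section~\ref{sec:hopf} stops.

\begin{example}
Let $A=\kk[x]/(x^q)$ with $q\geq2$, and put $X_r=\kk[x]/(x^r)$ for $1\leq r\leq q$. The space $\mathcal P(X_r,X_s)$ is isomorphic to $x^{q-r}X_s$. So $p(X_r,X_s)=\max(r+s-q,0)$ and
\[
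\chi(X_r,X_s)=\frac{\min(r,s)\,\bigl(q-\max(r,s)\bigr)}{q}.
\]
For the simple-minded system $\sS=\{X_{q-1}\}=\{\Sigma\kk\}$ we find
\[
M_\sS=\begin{pmatrix}q-2&q-1\\ q-1&q\end{pmatrix},
\qquad
M_\sS^{-1}=\begin{pmatrix}-q&q-1\\ q-1&2-q\end{pmatrix}.
\]
Hence $C_\sS=(q)$, and the $\sS$-length of $X_r$ is $(q-1)r-q(r-1)=q-r$. This agrees with $X_r\cong\Sigma X_{q-r}$.
\end{example}

\begin{example}\label{ex:negative}
For $s\geq2$ let
\[
A=\kk[x_1,\ldots,x_s]/(x_ix_j,\ x_i^2-x_j^2\mid i\neq j).
\]
This is a local symmetric algebra of dimension $s+2$. The module $T=A/(x_2,\ldots,x_s)$ has dimension $2$ and endomorphism algebra $\kk[x_1]/(x_1^2)$. Multiplication by $x_1$ factors through the map $T\to A$, $1\mapsto x_1$. So $p(T,T)=1$ and $\sHom(T,T)\cong\kk$. We obtain
\[
M_{\{T\}}=\begin{pmatrix}1&2\\2&s+2\end{pmatrix},
\qquad
\chi(T,T)=\frac{2-s}{s+2}.
\]
For $s\neq3$ the determinant $s-2$ is not a unit, so $\{T\}$ is not a simple-minded system. For $s=3$ the matrix is unimodular, but $\ell(\kk)=-2$, so again $\{T\}$ is not a simple-minded system. Thus unimodularity alone does not characterise simple-minded systems.

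For $s\geq3$ the Euler form takes negative values. Corollary~\ref{cor:positive} therefore cannot be applied to every local algebra, and the Auslander--Reiten conjecture for arbitrary local algebras is not decided by our method.
\end{example}

\begin{thebibliography}{99}

\bibitem{AZ} M. Antipov and A. Zvonareva, \emph{On stably biserial algebras and the Auslander--Reiten conjecture for special biserial algebras}, J. Math. Sci. 240 (2019).

\bibitem{ARS} M. Auslander, I. Reiten and S. O. Smal\o, \emph{Representation theory of Artin algebras}, Cambridge University Press, 1995.

\bibitem{BP} D. J. Benson and R. A. Parker, \emph{The Green ring of a finite group}, J. Algebra 87 (1984).

\bibitem{Carlson} J. F. Carlson, \emph{A characterization of endotrivial modules over $p$-groups}, Manuscripta Math. 97 (1998).

\bibitem{CKL} A. Chan, S. Koenig and Y. Liu, \emph{Simple-minded systems, configurations and mutations for representation-finite self-injective algebras}, J. Pure Appl. Algebra 219 (2015).

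\bibitem{CX} P. Chen and B. Xing, \emph{Stable equivalence of quadratic monomial algebras}, arXiv:2611.05889.

\bibitem{CSP} R. Coelho Sim\~oes and D. Pauksztello, \emph{Simple-minded systems and reduction for negative Calabi-Yau triangulated categories}, arXiv:1808.02519.

\bibitem{Dugas} A. Dugas, \emph{Torsion pairs and simple-minded systems in triangulated categories}, Appl. Categ. Structures 23 (2015).

\bibitem{EGNO} P. Etingof, S. Gelaki, D. Nikshych and V. Ostrik, \emph{Tensor categories}, American Mathematical Society, 2015.

\bibitem{Fushimi} R. Fushimi, \emph{Cluster Morita theorem for negative cluster categories}, arXiv:2609.10396.

\bibitem{Happel} D. Happel, \emph{Triangulated categories in the representation theory of finite dimensional algebras}, Cambridge University Press, 1988.

\bibitem{KL} S. Koenig and Y. Liu, \emph{Simple-minded systems in stable module categories}, Q. J. Math. 63 (2012).

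\bibitem{LS} R. G. Larson and M. E. Sweedler, \emph{An associative orthogonal bilinear form for Hopf algebras}, Amer. J. Math. 91 (1969).

\bibitem{Linckelmann} M. Linckelmann, \emph{Stable equivalences of Morita type for self-injective algebras and $p$-groups}, Math. Z. 223 (1996).

\bibitem{MV1} R. Mart\'inez-Villa, \emph{The stable equivalence for algebras of finite representation type}, Comm. Algebra 13 (1985).

\bibitem{MV2} R. Mart\'inez-Villa, \emph{Properties that are left invariant under stable equivalence}, Comm. Algebra 18 (1990).

\bibitem{RR} J. Rickard and R. Rouquier, \emph{Stable categories and reconstruction}, J. Algebra 475 (2017).

\bibitem{Zhang} Z. Zhang, \emph{A note on simple-minded systems and weakly simple-minded systems over self-injective algebras}, arXiv:2606.21881.

\end{thebibliography}

\end{document}
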